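# Polygons and the rationality problem for forms of $\overline M_{0,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ and every field of characteristic $\ne2$, we determine which forms of $\overline M_{0,n}$ are universally $\mathrm{CH}_0$-trivial. The criterion is that a Sylow 2-subgroup of the Galois group acts on the markings as on the vertices of a regular polygon. No other form is retract rational. When $4\nmid n$, the same criterion classifies the stably rational and the retract rational forms.

## 1. Introduction

Let $F$ be a field of characteristic $\neq2$, and let $E$ be an étale $F$-algebra of degree $n\ge3$. Put $\Omega=\operatorname{Hom}_F(E,F^{\rm sep})$. Let $G$ be the group of a finite Galois extension splitting $E$, and let $S$ be a Sylow 2-subgroup of $G$. Write $X_E$ for the twist of $\overline M_{0,n}$ defined by $E$. For $n\ge5$, every $F$-form of $\overline M_{0,n}$ is some $X_E$, by theorems of Bruno–Mella and Fantechi–Massarenti (see [FR, §2]).

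### Previous results

Florence and Reichstein [FR] proved that $X_E$ is rational if $n$ is odd and $F$ is infinite. For each even $n\ge6$ they found a form that is not retract rational, assuming $\mathrm{Br}_2(F)\ne0$ (and, in the published version, $\sqrt{-1}\in F$).

Hassett, Tschinkel and Zhang [HTZ] extended the odd case to finite fields. Using $H^1(G,\operatorname{Pic})$, they found forms that are not retract rational whenever $F$ has a biquadratic extension. They proved stable rationality when $\Omega$ has an odd orbit, and rationality for certain imprimitive and certain cyclic groups. They also gave a rationality criterion for $n=6$ in characteristic zero; see [CTZ] for its equivariant counterpart. To my knowledge, no necessary and sufficient criterion was known for any even $n\ge8$.

### New results

Call a 2-subgroup of $G$ **elliptic** if it fixes a point of $\Omega$. Call $\Omega$, or $E$, **polygonal** if $S$ can act by symmetries on a regular polygon, not necessarily faithfully, so that a subgroup of $S$ fixes a vertex exactly when it is elliptic. Lemma 2.1 lists all such $S$-sets.

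A smooth projective variety $X$ is *universally $\mathrm{CH}_0$-trivial* if $\deg:\mathrm{CH}_0(X_K)\to\mathbb Z$ is bijective for every field $K\supset F$. Retract rational varieties have this property.

**Theorem A.** For $n\ge5$ the following are equivalent.

- (a) $X_E$ is universally $\mathrm{CH}_0$-trivial.
- (b) The $G$-lattice $\operatorname{Pic}(\overline M_{0,n})$ is a direct summand of a permutation lattice.
- (c) This lattice is stably permutation.
- (d) $E$ is polygonal.

In particular, $X_E$ is not retract rational unless $E$ is polygonal.

**Theorem B.** Let $n\ge5$. Suppose that some field factor of $E$ has degree not divisible by 4, as is always the case if $4\nmid n$. The following are equivalent.

- (a) $X_E$ is stably rational.
- (b) $X_E$ is retract rational.
- (c) Either $E$ has a factor of odd degree, or $S$ has subgroups $K_1,K_2$ of index 2, possibly equal, such that the elliptic subgroups of $S$ are exactly those contained in $K_1$ or in $K_2$.

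**Theorem C.** Suppose that $E$ is a field of odd degree over a subfield $E_0\supset F$. Suppose that $[E_0:F]\in\{1,2,4\}$, or that $[E_0:F]=8$ and $G$ permutes the embeddings of $E_0$ by symmetries of an octagon. Then $X_E$ is rational.

Degrees 1 and 2 are covered by [FR] and [HTZ, §3]. The main new ingredient in Theorem C is the octagon.

**Corollary D.** Let $n\ge5$. Here and below, the Klein four-group $V_4$ counts as dihedral.

1. Let $E$ be a field with $n\equiv2\pmod4$. If $E$ contains a quadratic extension of $F$, then $X_E$ is rational. Otherwise it is not retract rational.
2. If $E/F$ is a Galois field extension with group $G$, then $X_E$ is universally $\mathrm{CH}_0$-trivial if and only if $S$ is cyclic or dihedral.
3. If $G$ is cyclic, for instance if $F$ is finite, then $X_E$ is universally $\mathrm{CH}_0$-trivial. It is rational if $16\nmid n$.
4. If some finite Galois group over $F$ has a noncyclic Sylow 2-subgroup, then for every sufficiently large even $n$ some $F$-form of $\overline M_{0,n}$ is not retract rational. Otherwise all $F$-forms, for all $n$, are universally $\mathrm{CH}_0$-trivial.

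We do not decide whether every polygonal form is stably rational. For example, this remains open for a cyclic field extension of degree 16.

## 2. Polygonal sets

In §§2–5, $G$ is any finite group, $S$ is a Sylow 2-subgroup, and $\Omega$ is a nonempty finite $G$-set. Two $G$-sets are **equivalent** if they have the same elliptic subgroups. An element is elliptic if it generates an elliptic subgroup. Polygonality passes to subgroups of $G$.

For a 2-subgroup $Q$, let $\kappa(Q)$ be the intersection of the maximal elliptic subgroups of $Q$. It is elliptic and is normalized by $N_G(Q)$. A subgroup $H\le Q$ is elliptic if and only if $H\kappa(Q)$ is.

If $N\trianglelefteq S$ is elliptic, we always let $S/N$ act on the fixed set $\Omega^N$. Its elliptic subgroups are the $H/N$ with $H\supset N$ elliptic. The group $\bar S=S/\kappa(S)$ is **reduced**, meaning that $\kappa(\bar S)=1$.

Consider the following condition.

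**(H)** Every subgroup of $S$ consisting of elliptic elements is elliptic.

**Lemma 2.1.** The following are equivalent: (a) $\Omega$ is polygonal; (b) condition (H) holds and $\bar S$ is cyclic or dihedral; (c) $\bar S$ has one of the following types.

- **I.** $\bar S$ is cyclic or dihedral and has no nontrivial elliptic subgroup.
- **II.** $\bar S$ is dihedral of order $\ge8$. Its nontrivial elliptic subgroups form one or both of the conjugacy classes of noncentral subgroups of order 2.
- **III.** $\bar S=V_4$, and its nontrivial elliptic subgroups are two of the three subgroups of order 2.

The polygon can then be chosen to be a square, or an $m$-gon with $m\ge8$ even on which some element of $S$ acts by $i\mapsto i+2$.

*Proof.* (a)⇒(b). A nontrivial rotation fixes no vertex, and a group of symmetries without nontrivial rotations has order at most 2. This gives (H). The kernel of the action lies in $\kappa(S)$, so $\bar S$ is cyclic or dihedral.

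(b)⇒(c). We may assume that $S$ is reduced. If $S$ is cyclic, it has a unique maximal elliptic subgroup, which must be trivial. If $S=V_4$, the number of elliptic involutions cannot be 1 or, by (H), 3.

Let $S$ be dihedral of order $\ge8$, with central involution $z$. A nontrivial subgroup not containing $z$ is generated by a noncentral involution $s$, and $s$ is conjugate to $sz$. If $z$ were elliptic, (H) would therefore put $z$ in every maximal elliptic subgroup. So $z$ is not elliptic, and the type is I or II.

(c)⇒(a). If $|\bar S|\le2$, let $\bar S$ rotate a square. Otherwise put $m=|\bar S|$. The three subgroups of index 2 in the symmetry group of the $m$-gon realize all cases except type II with one class. That case is realized by the full symmetry group of the $(m/2)$-gon. ∎

By (b), polygonality of $E$ does not depend on the chosen splitting field.

**Lemma 2.2.** Suppose $\Omega$ is polygonal.

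1. If $Q\le S$ is not elliptic, then $\kappa(Q)=Q\cap\kappa(S)$.
2. At most two maximal elliptic subgroups of $S$ have index 2.
3. If a central elliptic involution of $S$ lies outside a maximal elliptic subgroup $K$, then $[S:K]=2$ and $[S:\kappa(S)]=4$.

*Proof.* Parts 2 and 3 follow from the list; in part 3 the type must be III. For part 1, assume $S$ is reduced. If $\kappa(Q)\ne1$, then $Q$ contains exactly one elliptic involution $s$. Thus $\langle s\rangle\subsetneq Q\subset C_S(s)\cong V_4$. But in types II and III, $C_S(s)$ contains two elliptic involutions. ∎

## 3. The Picard lattice

Let $(e_i)$ be the standard basis of $\mathbb Z[\Omega]$, and put
$$D=D_\Omega=\Big\{\sum a_ie_i:\ \sum a_i\text{ is even}\Big\}.$$
Call a lattice $L$ over $\mathbb ZG$ or $\mathbb Z_2G$ **resolvable** if there is an exact sequence $0\to P_2\to P_1\to L\to0$ with $P_1,P_2$ permutation lattices. We use repeatedly that $\operatorname{Ext}^1(P,P')=0$ for permutation lattices, and in particular that $H^1(H,P)=0$ for $H\le G$.

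**Lemma 3.1.**

1. If $L'$ and $L\oplus L'$ are resolvable, then so is $L$.
2. If $\Omega$ and $\Omega'$ are equivalent, then $D_\Omega\oplus\mathbb Z[\Omega']\cong D_{\Omega'}\oplus\mathbb Z[\Omega]$.

*Proof.* 1. Take resolutions $P_\bullet$ of $L\oplus L'$ and $P'_\bullet$ of $L'$. The fibre product $W=P_1\times_{L'}P_1'$ is an extension of $P_1$ by $P_2'$, so it is permutation. The kernel of the surjection $W\to L$ is an extension of $P'_1$ by $P_2$, so it is permutation too.

2\. The stabilizer of any point of $\Omega'$ has an odd orbit on $\Omega$. The sums of such orbits define a $G$-map $\phi:\mathbb Z[\Omega']\to\mathbb Z[\Omega]$ preserving degrees modulo 2. Then $x\mapsto x+\phi(x)$ splits the projection $D_{\Omega\sqcup\Omega'}\to\mathbb Z[\Omega']$, whose kernel is $D_\Omega$. Now use symmetry. ∎

The next lemma is the lattice form of Brown's dihedral coordinates [Br].

**Lemma 3.2.** Let $\Omega=\mathbb Z/n$ be the vertex set of a polygon, $n\ge3$, and let $B$ be the set of unordered pairs of disjoint sides. There is an exact sequence, equivariant for all symmetries of the polygon,
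$$0\to\mathbb Z[B]\to\mathbb Z\big[\tbinom\Omega2\big]\to D\to0,\qquad [i,j]\mapsto e_i+e_j.$$

*Proof.* The right-hand map is onto, so its kernel has rank $n(n-3)/2=|B|$. Send the pair of sides $\{i,i+1\},\{j,j+1\}$ to the kernel element
$$[i,j+1]+[i+1,j]-[i,j]-[i+1,j+1].$$
This is equivariant. Consider the functional equal to 1 on pairs contained in the arc $\{i+1,\dots,j\}$ and to 0 on other pairs. It takes the value 1 on this element and 0 on the images of all other elements of $B$. So $\mathbb Z[B]$ embeds as a saturated sublattice of full rank in the kernel. ∎

**Proposition 3.3.** Let $n=|\Omega|\ge5$ and $M=\operatorname{Pic}(\overline M_{0,n})$. There is an exact sequence
$$0\to P\to M\to D\to0\tag{1}$$
with $P$ permutation. If $D$ is resolvable, then $M$ is stably permutation.

*Proof.* The sequence appears in [HTZ, §2]; we recall its construction. By Keel [Ke], $M$ is free of rank $2^{n-1}-\binom n2-1$. It is generated by the boundary classes $\delta_I=\delta_{I^c}$, for $2\le|I|\le n-2$. The relations say that, for distinct $i,j,k,l$, the sum
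$$\sum_{i,j\in I;\ k,l\notin I}\delta_I\tag{2}$$
is symmetric in $i,j,k,l$. Let $P$ be spanned by the $\delta_I$ with $3\le|I|\le n-3$. Lemma 3.2 identifies $M/P$ with $D$, via $\delta_{\{i,j\}}\mapsto e_i+e_j$. Counting ranks shows that the given generators of $P$ form a basis.

We claim that $H^1(H,M^*)=0$ for every $H\le G$. The map $H^1(H,D^*)\to H^1(H,M^*)$ is onto, so it suffices to show that it is zero. Since $D^*=\mathbb Z^\Omega+\mathbb Z\cdot(\frac12,\dots,\frac12)$, the group $H^1(H,D^*)$ embeds in $\operatorname{Hom}(H,\mathbb Z/2)$. Let $\chi\ne0$ be in the image. It vanishes on each stabilizer $H_i$, because $D^*\to\mathbb Z/2$ factors through the $H_i$-map $D^*\to\mathbb Z$, $v\mapsto2v_i$. Hence there is a subset $I$ of size $n/2$ such that $hI=I$ if $\chi(h)=0$, and $hI=I^c$ otherwise.

Define $\lambda_I(\delta_I)=1$ and $\lambda_I(\delta_{\{i,j\}})=-1$ for $i,j\in I$, and let $\lambda_I$ vanish on the other generators. Its value on (2) is $0,0,0,-1,-2$ when $|I\cap\{i,j,k,l\}|=0,1,2,3,4$ respectively. So $\lambda_I\in M^*$. Moreover $\lambda_{I^c}-\lambda_I=\frac12(1_I-1_{I^c})\in D^*$. Thus the cocycle $h\mapsto h\lambda_I-\lambda_I$ represents $\chi$, and it is a coboundary in $M^*$. The claim follows.

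Now let $P_\bullet$ resolve $D$. The fibre product $M\times_DP_1$ is isomorphic to $P\oplus P_1$. By the claim and Shapiro's lemma, $\operatorname{Ext}^1(M,P_2)=0$, so it is also isomorphic to $M\oplus P_2$. ∎

## 4. Resolvable implies polygonal

**Proposition 4.1.** If $D\otimes\mathbb Z_2$ is resolvable over $S$, then $\Omega$ is polygonal.

We reduce to groups of order 8 by passing to subgroups and quotients. Similar reductions are used for multinorm one tori in [HKO].

In this section all lattices are tensored with $\mathbb Z_2$, and $S$ is called **good** if $D$ is resolvable. The Krull–Schmidt theorem holds. The lattices $\mathbb Z_2[S/H]$ are indecomposable and determine $H$ up to conjugacy. In particular, summands of permutation lattices are permutation.

Suppose $S$ is good, and choose a resolution
$$0\to\mathbb Z_2[B]\to\mathbb Z_2[A]\to D\to0.\tag{3}$$
Subgroups of $S$ are good. Sequence (3) remains exact on taking invariants, and for $N\trianglelefteq S$ we have
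$$D^N=D_{\Omega^N}\oplus\mathbb Z_2[(\Omega\setminus\Omega^N)/N].\tag{4}$$
So $S/N$ is good whenever $N$ is elliptic.

Condition (H) also holds. Indeed, $H^1(H,D)$ is 0 if $H$ is elliptic and is $\mathbb Z/2$ otherwise. It embeds in $H^2(H,\mathbb Z_2[B])$, which is a sum of character groups of stabilizers and is therefore detected on cyclic subgroups.

Put $\beta=[A]-[B]-[\Omega]$ in the Burnside ring of $S$. By the fibre product argument of Schanuel's lemma and by Lemma 3.1, $\beta$ depends only on the equivalence class of $\Omega$. Let $\beta(H)$ be its number of $H$-fixed points. Comparing characters in (3) gives $\beta(H)=0$ for cyclic $H$.

If $V\cong V_4$ contains $j(V)$ elliptic involutions, then
$$\beta(V)=-2,\ 0,\ 2,\ 0\quad\text{for}\quad j(V)=0,\ 1,\ 2,\ 3.\tag{5}$$
To see this, replace the $V$-set $\Omega$ by a square and use Lemma 3.2. For $j(V)=0$, the group fixes no pair of vertices and fixes both elements of $B$. For $j(V)=2$, it fixes the two diagonals and no element of $B$. For odd $j(V)$, it acts through a cyclic group.

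**Lemma 4.2.** A reduced group isomorphic to $Q_8$, $C_4\times C_2$ or $C_2^3$ is not good.

*Proof.* Suppose that it is good.

*The case $Q_8$.* Every nontrivial subgroup contains the central involution $z$. So only the trivial subgroup is elliptic, and we may take $\Omega=S$. Free summands of $\mathbb Z_2[B]$ split off from $\mathbb Z_2[A]$, since free lattices are injective relative to $\mathbb Z_2$-split maps. After cancelling them, $z$ acts trivially on $B$. Comparing the $(-1)$-eigenspaces of $z$ shows that $A$ has exactly one free orbit. Hence $D/D^z$ is a cyclic module. But it surjects onto the augmentation ideal of $\mathbb F_2[S/\langle z\rangle]$, which needs two generators.

In the abelian cases, let $C$ be a subgroup of order 2, and let $V$ range over Klein subgroups. The orbit-counting lemma for $S/C$, applied to the $C$-fixed part of $\beta$, gives
$$\sum_{V\supset C}\beta(V)\equiv0\pmod4.\tag{6}$$

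*The case $C_4\times C_2$.* There is only one $V$, and $j(V)$ is odd by (5) and (6). If $j(V)=1$, the unique elliptic involution lies in $\kappa(S)$. If $j(V)=3$, then $V$ is elliptic, and the nontrivial square of $S$ lies in $\kappa(S)$. Both contradict reducedness.

*The case $C_2^3$.* Let $j$ be the number of elliptic involutions. We have $\sum_{V\supset C}j(V)\equiv j\pmod2$, so (5) and (6) show that $j$ is odd. If $j=1$ or $7$, there is a unique maximal elliptic subgroup, and it is nontrivial. If $j=5$, with non-elliptic involutions $x,y$, then $xy\in\kappa(S)$ by (H). So $j=3$. By (H) and reducedness, the three elliptic involutions form a basis. In particular, no $V$ is elliptic.

Write $\beta=\sum n_H[S/H]$. By (5), $n_S+2n_V=2(j(V)-1)$. Choose $C$ non-elliptic. By (4), the $C$-invariants of (3) form a split sequence of permutation lattices, so $[A/C]-[B/C]-[\Omega/C]=0$. Counting $S$-fixed points gives
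$$0=n_S+\sum_{V\not\supset C}n_V=-n_S+\sum_{V\not\supset C}(j(V)-1)=-n_S+6-4.$$
Thus $|A^S|=|B^S|+2$.

On the other hand, no $V$ is elliptic, so $D^V=\mathbb Z_2[\Omega]^V$ and $D^S=\sum_V\operatorname{tr}_V^SD^V$. By exactness of invariants,
$$\mathbb Z_2[A]^S=\mathbb Z_2[B]^S+\sum_V\operatorname{tr}_V^S\mathbb Z_2[A]^V.$$
Dividing by transfers gives a surjection $\mathbb F_2[B^S]\to\mathbb F_2[A^S]$. This is a contradiction. ∎

*Proof of Proposition 4.1.* Let $S$ be a good, non-polygonal group of minimal order. It is reduced, and by Lemma 2.1 it is neither cyclic nor dihedral. By Lemma 4.2, $|S|\ge16$.

*Case 1: no central involution is elliptic.* For each maximal subgroup $H$, the group $\kappa(H)$ is elliptic and normal in $S$, hence trivial. By minimality, $H$ is cyclic or dihedral. So every subgroup of order 8 is cyclic or dihedral.

A noncyclic abelian normal subgroup would thus have order 4. Its centralizer would have index at most 2, and so would contain a noncyclic abelian group of order 8. Hence all abelian normal subgroups of $S$ are cyclic. Such a 2-group is cyclic, dihedral, semidihedral or generalized quaternion [Go, Theorem 5.4.10]. The last two contain $Q_8$, a contradiction.

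*Case 2: some central involution is elliptic.* We claim that if a maximal elliptic subgroup $K$ omits a central elliptic involution $u$, then $[S:K]=2$. Otherwise $K\langle u\rangle$ lies in a maximal subgroup $H$. By Lemma 2.2(3), the normal subgroup $\kappa(H)$ has index 8 in $S$, so it is nontrivial. Then $S/\kappa(H)$ is polygonal. Lemma 2.2(3), applied to the images of $K$ and $u$, gives $[S:K]=2$ after all.

Since $S$ is reduced, there is therefore a maximal elliptic $K_1$ of index 2. Choose a central involution of $S$ in $K_1$, and a maximal elliptic $K_2$ omitting it. Choose another in $K_1\cap K_2$, and a maximal elliptic $K_3$ omitting that one. These are three distinct subgroups of index 2. Their intersection $N$ is nontrivial, so $S/N$ is polygonal. This contradicts Lemma 2.2(2). ∎

## 5. Polygonal implies resolvable

**Lemma 5.1.** The $\mathbb Z\mathfrak S_4$-lattice $D_\Omega$ is resolvable for the action on four points and for the regular action.

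*Proof.* For four points, let $\Pi$ be the set of the three pairings $ij|kl$. There is an exact sequence
$$0\to\mathbb Z[\Pi]\to\mathbb Z\big[\tbinom\Omega2\big]\oplus\mathbb Z\to D\to0,$$
where $ij|kl\mapsto([i,j]+[k,l],-1)$ and $(0,1)\mapsto\sum e_i$.

For the regular action, let $\mathfrak S_4$ rotate a cube. The barycentric subdivision of its surface, modulo $\pm1$, is a cell decomposition of $\mathbb{RP}^2$ whose cochain groups $C^i$ are permutation lattices. The 24 triangles form a regular orbit. Since $H^1(\mathbb{RP}^2,\mathbb Z)=0$ and $H^2(\mathbb{RP}^2,\mathbb Z)=\mathbb Z/2$, we get an exact sequence $0\to C^0/\mathbb Z\to C^1\to D\to0$. There are vertex orbits of sizes 3 and 4, so $C^0/\mathbb Z\oplus\mathbb Z\cong C^0$. Add $\mathbb Z$ to the first two terms. ∎

Let $O^2(G)$ be the subgroup generated by the elements of odd order. Puig's hyperfocal subgroup theorem [BCGLO, Lemma 2.2] states that $S\cap O^2(G)$ is generated by the commutators $[x,g]$, where $x\in Q\le S$ and $g\in N_G(Q)$ has odd order.

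**Lemma 5.2.** If $\Omega$ is polygonal and $G$ has a normal non-elliptic 2-subgroup $R$, then $D$ is resolvable.

*Proof.* The group $G$ acts on $\bar R=R/\kappa(R)$, which is a nontrivial subgroup of $\bar S$ by Lemma 2.2(1). We first construct $N\trianglelefteq G$ with $N\cap S=\kappa(S)$. The only nontrivial automorphisms of odd order of a cyclic or dihedral 2-group are those of $V_4$, and they fix no involution.

*Case 1: all elements of odd order act trivially on $\bar R$.* Let $g$ have odd order and normalize $Q\le S$. It acts on $QR/\kappa(QR)\subset\bar S$ and fixes $\bar R$ pointwise, so it acts trivially. Hence $[Q,g]\subset\kappa(S)$. By the hyperfocal theorem, $N=\kappa(S)O^2(G)$ has the required property, and $G/N=\bar S$.

*Case 2: otherwise.* Then $\bar R=V_4$ and $G$ permutes its involutions transitively. By (H), none of them is elliptic. Let $G_0$ be the kernel of the action on $\bar R$. Since $\bar R$ is self-centralizing in $\bar S$, the group $S_0=S\cap G_0$ equals $R\kappa(S)$, and $\kappa(S_0)=\kappa(S)$.

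Case 1 for $G_0$ gives $N=\kappa(S_0)O^2(G_0)$ with $G_0/N\cong\bar R$. The Frattini argument $G=G_0N_G(S_0)$ shows that $N\trianglelefteq G$. Now $G/N$ is an extension of $C_3$ or $\mathfrak S_3$ by a self-centralizing $V_4$, so it is $\mathfrak A_4$ or $\mathfrak S_4$.

In both cases, each maximal elliptic $K\le S$ is a Sylow 2-subgroup of $KN$. So $\Omega$ is equivalent to $\coprod_KG/KN$, and by Lemma 3.1 we may replace $G$ by $G/N$. In Case 1, Lemma 3.2 applies. In Case 2, elliptic subgroups meet the normal $V_4$ trivially. Thus $\Omega$ is equivalent to the set of four points or to the regular $\mathfrak S_4$-set, and Lemma 5.1 applies. ∎

**Proposition 5.3.** If $\Omega$ is polygonal, then the $\mathbb ZG$-lattice $D$ is resolvable.

*Proof.* We adapt Webb's use of subgroup complexes [We]. If $S$ is elliptic, then $\Omega$ is equivalent to a point and we are done. Otherwise let $Y$ be the order complex of the poset of non-elliptic 2-subgroups of $G$. For such a subgroup $H$, the inclusions $Q\le QH\ge H$ contract $Y^H$.

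Let $Y'$ be the union of the $Y^H$ over all non-elliptic $H\le S$. For any $K\le S$, the complex $(Y')^K$ is the union of the contractible complexes $Y^{\langle H,K\rangle}$. This family is closed under intersection, so $(Y')^K$ is contractible. By the equivariant Whitehead theorem, $Y'$ is $S$-contractible. The cells outside $Y'$ have elliptic stabilizers in $S$.

Let $\mathcal B$ be the exact complex
$$0\to D\to\mathbb Z[\Omega]\oplus\mathbb Z\to\mathbb Z\to0,\qquad(x,y)\mapsto\deg x-2y.$$
It splits over every elliptic subgroup. The map $y\mapsto(0,-y)$ shows that $2\cdot\mathrm{id}_{\mathcal B}$ is null-homotopic over $G$.

Put $\mathcal C=\widetilde C_*(Y)\otimes\mathcal B$. Over $S$ it has a degreewise split filtration with quotients $\widetilde C_*(Y')\otimes\mathcal B$ and shifts of $\mathbb Z[S/K]\otimes\mathcal B$, where $K$ is elliptic. These quotients are contractible, so $\mathcal C$ is contractible over $S$. By transfer, $[G:S]\cdot\mathrm{id}_{\mathcal C}$ is null-homotopic over $G$. So is $2\cdot\mathrm{id}_{\mathcal C}$. Hence $\mathcal C$ is contractible over $G$, and its even and odd parts are isomorphic:
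$$D\oplus(C_{\rm odd}(Y)\otimes D)\oplus P\cong(C_{\rm even}(Y)\otimes D)\oplus P',$$
with $P,P'$ permutation.

Each $C_i(Y)\otimes D$ is a sum of lattices induced from $D$ over stabilizers of simplices. These stabilizers satisfy the hypotheses of Lemma 5.2. Lemma 3.1(1) finishes the proof. ∎

## 6. Zero-cycles and the proof of Theorem A

Let $X$ be smooth, projective and geometrically integral, with generic point $\eta$ and a rational point $x_0$. We use the following standard facts ([CP, §1], [Fu, Example 16.1.11]). Universal $\mathrm{CH}_0$-triviality is a stable birational invariant and follows from retract rationality. It is equivalent to the vanishing of $\xi=[\eta]-[x_0]$ in $\mathrm{CH}_0(X_{F(X)})$.

The universal curve over $X_E$ is $X_{E\times F}$. It is rational by Kapranov's construction (see [HTZ, §2]), and so has a rational point. Let $x_0$ be the image of such a point. Over any field, a rational point of $X_E$ that lifts to the universal curve is then rationally equivalent to $x_0$. The generic fibre is a conic, so
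$$2\xi=0.\tag{7}$$
If $n=4$, then $X_E$ is a conic with a divisor of degree 3, so $X_E\cong\mathbb P^1$.

**Lemma 6.1.** If every subgroup elliptic for an étale algebra $E'$ is elliptic for $E$, then $X_{E\times E'}$ is birational to $X_E\times\mathbb A^{\deg E'}$. Hence equivalent algebras of degree $\ge3$ give stably birational varieties.

*Proof.* Let $C$ be the generic conic over $X_E$. The generic fibre of $X_{E\times E'}\to X_E$ is birational to the Weil restriction of $C$ along $E'$. For each field factor $L$ of $E'$, the algebra $E\otimes L$ has a factor of odd degree over $L$. So $C$ becomes $\mathbb P^1$ over $L(X_E)$. ∎

### A Pfaffian model of $M_{0,n}$

Let $k$ be a field, and let $(x_i)_{i\in\mathbb Z}$ be points of $\mathbb P^1(k)$, any three consecutive ones being distinct. Choose lifts $\psi_i\in k^2$, and put
$$p_{ij}=\det(\psi_i,\psi_j),\qquad y_i=\frac{p_{i-1,i}\,p_{i+1,i+2}}{p_{i-1,i+1}\,p_{i,i+2}}\in k^*.$$
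Every sequence $(y_i)$ in $k^*$ arises in this way, and it determines $(x_i)$ recursively up to $\mathrm{PGL}_2$. In particular, $y:M_{0,n}\to\mathbb A^n$ is an immersion. It is equivariant for the symmetries of the $n$-gon, with $y_i$ attached to the side $\{i,i+1\}$.

Let $n\ge6$ be even. Take coordinates $h_i$ on $k^{\mathbb Z/n}$, also attached to the sides, and put $w_i=h_{i-1}+h_i$. For $y\in k^n$ define the alternating form
$$\omega_y=\sum_iy_i\,w_i\wedge w_{i+1}-\sum_ih_{i-1}\wedge h_i.$$
This expression is invariant under rotations and changes sign under reflections.

**Lemma 6.2.** The vector $((-1)^i)$ lies in the radical of every $\omega_y$. If all $y_i\ne0$, the radical has dimension at most 4, with equality if and only if the associated sequence $(x_i)$ is $n$-periodic.

*Proof.* Expanding gives $\omega_y(h',h)=\sum_i w_i(h')\Theta_i(h)$, where
$$\Theta_i=y_iw_{i+1}-y_{i-1}w_{i-1}-h_i+h_{i-1}.$$
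So the radical consists of the $n$-periodic solutions of $\Theta_i+\Theta_{i+1}=0$. The sequence $(-1)^i$ is one. If all $y_i\ne0$, this recurrence has order four, so its solutions on $\mathbb Z$ form a space of dimension 4.

Put $H_i=\psi_i\psi_{i+1}/p_{i,i+1}\in\operatorname{Sym}^2k^2$, which is independent of the lifts. The identity $p_{i-1,i}\psi_{i+1}+p_{i,i+1}\psi_{i-1}=p_{i-1,i+1}\psi_i$ gives
$$W_i:=H_{i-1}+H_i=\frac{p_{i-1,i+1}}{p_{i-1,i}\,p_{i,i+1}}\,\psi_i^2$$
and
$$y_iW_{i+1}-y_{i-1}W_{i-1}=\frac{(p_{i-1,i}\psi_{i+1})^2-(p_{i,i+1}\psi_{i-1})^2}{p_{i-1,i}\,p_{i,i+1}\,p_{i-1,i+1}}=H_i-H_{i-1}.$$
Thus the three coordinates of $(H_i)$ are solutions. The $W_i$ span $\operatorname{Sym}^2k^2$, while all $w_i$ vanish on $((-1)^i)$. So these four solutions form a basis. They are all periodic exactly when $(x_i)$ is. ∎

**Proposition 6.3.** Let $n\ge6$ be even. Suppose that Galois acts on $\Omega=\mathbb Z/n$ with image a 2-group of symmetries of the polygon containing $i\mapsto i+2$. Then $X=X_E$ is universally $\mathrm{CH}_0$-trivial.

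*Proof.* Twist $\mathbb A^n$ and $k^n/\langle((-1)^i)\rangle$ by the Galois action. We obtain $F$-vector spaces $A$ and $V$ of dimensions $n$ and $n-1=2r+3$. The twist $X^\circ$ of $M_{0,n}$ is a locally closed subvariety of $A$. After trivializing the twist of the sign representation, $y\mapsto\omega_y$ becomes an affine-linear map $A\to\Lambda^2V^*$. Denote its linear part by $a\mapsto\omega'_a$.

Let $K=F(X)$ and $y=y(\eta)$. By Lemma 6.2, $\omega_y$ has a radical $N\subset V_K$ of dimension 3.

*Step 1: an odd Chern number.* Let $Z$ be the Lagrangian Grassmannian of $V_K/N$, of dimension $d=\binom{r+1}2$. Let $\mathcal U$ be its tautological bundle, and let $\mathcal L\subset V_K\otimes\mathcal O_Z$ be the preimage of $\mathcal U$. Restricting $\omega'_a$ to $\mathcal L$ defines a section of $\Lambda^2\mathcal L^*\boxtimes\mathcal O(1)$ on $Z\times\mathbb P(A_K)$. This bundle has rank $\binom{r+3}2=d+n-1$, which is the dimension of the base. Its top Chern number is
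$$\int_Zc_d(\Lambda^2\mathcal L^*)=\int_Zc(\mathcal U^*)^3\,c(\Lambda^2\mathcal U^*).$$
Modulo 2 we have $c(\mathcal U^*)^2\equiv c(\mathcal U^*)c(\mathcal U)=1$. So this number is congruent modulo 2 to
$$\int_Zc_r(\mathcal U^*)\,c_{\rm top}(\Lambda^2\mathcal U^*)=2^{-r}\int_Zc_{\rm top}(\operatorname{Sym}^2\mathcal U^*)=1.$$
The last equality holds because $\operatorname{Sym}^2\mathcal U^*$ is the tangent bundle and $Z$ has $2^r$ Schubert cells.

The top Chern class is represented by a zero-cycle on the zero scheme of any section [Fu, §14.1]. Our section therefore vanishes at a point defined over an extension $K'/K$ of odd degree. So there are $0\ne a\in A_{K'}$ and a subspace of $V_{K'}$ of dimension $r+3$ that is isotropic for both $\omega_y$ and $\omega'_a$. Consequently $\omega'_a$ and all $\omega_{y+ta}$ have rank at most $2r=n-4$.

*Step 2: a rational curve.* Apply Lemma 6.2 over $\overline K(t)$. The sequence $(x_i(t))$ associated with $y+ta$ is $n$-periodic. Its $n$ points are distinct, since they are distinct at $t=0$. So the line $y+ta$ lies generically in $X^\circ$. It defines a $K'$-morphism $f:\mathbb P^1\to X$ with $f(0)=\eta$.

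All geometric coordinates $a_i$ of $a$ are nonzero. Indeed, the Galois image over $K'$ is unchanged, since $[K':K]$ is odd, and it preserves $\{i:a_i=0\}$. If this set were nonempty, it would be a parity class. Then $\sum a_iw_i\wedge w_{i+1}$ would be nondegenerate in $n$ independent variables $w_i$. Its restriction $\omega_a'$ to the hyperplane $V$ would have rank $n-2$, a contradiction.

*Step 3: the point $f(\infty)$.* Consider the dual tree of the stable curve $f(\infty)$, with a leg for each marking. Give each edge the length equal to the thickness of its node in the family $f$. Let $\Gamma_i$ be the path joining legs $i-1$ and $i+1$. The cross-ratio $y_i$ has a pole of order $\ell>0$ exactly when $\Gamma_i$ and $\Gamma_{i+1}$ are disjoint and at distance $\ell$. By Step 2, this holds with $\ell=1$ for every $i$.

The union $\Gamma_{i-1}\cup\Gamma_{i+1}$ is connected, so there is a unique shortest segment joining it to $\Gamma_i$. Hence the shortest segments from $\Gamma_i$ to $\Gamma_{i-1}$ and to $\Gamma_{i+1}$ coincide. Going round the polygon, all these segments coincide. An edge of the common segment separates the even markings from the odd ones.

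This partition is Galois invariant, so the corresponding node is $K'$-rational. Thus $f(\infty)$ lifts to the universal curve, and $\xi$ vanishes over $K'$. So the odd integer $[K':K]$ kills $\xi$. By (7), $\xi=0$. ∎

### Proof of Theorem A

(a)⇒(b). This implication is known in general; see Colliot-Thélène's appendix to [Gi]. Here is the argument. Since $\xi=0$, the diagonal is rationally equivalent to $X\times x_0$ plus a cycle supported on $W\times X$, for some divisor $W\subset X$. Let these correspondences act on $\operatorname{Pic}(X_{F^{\rm sep}})$ by pulling back from the second factor. The first acts as zero. So the identity factors through $\mathrm{CH}_{\dim W}(W_{F^{\rm sep}})$, which is a permutation lattice.

(b)⇒(d). The $\mathbb Z_2S$-lattice $M\otimes\mathbb Z_2$ is permutation. Apply (1) and Proposition 4.1.

(d)⇒(c) follows from Propositions 5.3 and 3.3, and (c)⇒(b) is clear.

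(d)⇒(a). Let $F'$ be the fixed field of $S$. By Lemmas 2.1 and 6.1, $(X_E)_{F'}$ is stably birational to $\mathbb P^1$ or to a variety covered by Proposition 6.3. So the odd integer $[F':F]$ kills $\xi$. By (7), $\xi=0$. ∎

## 7. Stable rationality and rationality

### Proof of Theorem B

The hypothesis gives an $S$-orbit of size at most 2. By Lemma 2.1, condition (c) then says exactly that $E$ is polygonal. So (a) and (b) each imply (c), by Theorem A. Since (a) implies (b), it remains to prove (c)⇒(a).

The torus $T=R_{E/F}(\mathbb G_m)/\mu_2$ has character lattice $D$. By Proposition 5.3 there is an exact sequence $1\to T\to T_1\to T_2\to1$ with $T_1,T_2$ quasi-trivial.

Let $U\subset\Lambda^2E$ be the variety of decomposable bivectors whose geometric Plücker coordinates $p_{ij}$ are all nonzero. The Gelfand–MacPherson map $U\to X_E^\circ$ is a $T$-torsor. Indeed, the weights of $p_{12},p_{13},p_{23},p_{14},\dots,p_{1n}$ form a basis of $D$, and setting these coordinates equal to 1 gives a slice isomorphic to $M_{0,n}$ over $F^{\rm sep}$.

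The variety $(U\times T_1)/T$ is a $T_1$-torsor over $X_E^\circ$. By Hilbert's Theorem 90 it is birational to $X_E\times T_1$. It also maps to the rational variety $T_2$. The generic fibre of this map is the twist ${}^\tau U$ by a $T$-torsor $\tau$ over $K=F(T_2)$. It suffices to show that ${}^\tau U$ is rational.

Let $\mathcal A={}^\tau\operatorname{End}(E)$, a central simple $K$-algebra of degree $n$. Then ${}^\tau U$ is open in a line bundle over ${}^\tau\mathrm{Gr}(2,E)$, the variety of right ideals of reduced dimension 2 in $\mathcal A$. Since $T$ acts linearly on $E\otimes E$, the exponent of $\mathcal A$ divides 2. Since $\mathcal A$ contains $E_K$ as a maximal étale subalgebra, its index divides the degree of every factor of $E$.

The index is therefore at most 2. So ${}^\tau\mathrm{Gr}(2,E)$ is an ordinary Grassmannian or a projective space over a quaternion algebra. In both cases it contains an affine space as an open subset. ∎

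### The octagon

**Proposition 7.1.** If $n=8$ and $G$ acts on $\Omega$ by symmetries of an octagon, then $X_E$ is rational.

*Proof.* Use the coordinates $y_i$ of §6, with 8-periodic lifts. Putting $x_i=\infty$, one checks that
$$b_i:=1-y_{i-1}-y_i=\frac{p_{i-2,i+2}\,p_{i-1,i}\,p_{i,i+1}}{p_{i-2,i}\,p_{i-1,i+1}\,p_{i,i+2}}.$$
The functions $\rho_i=b_i/b_{i+4}$ define an equivariant map $\rho$ from $M_{0,8}$ to the four-dimensional torus $\mathbb T=\{\rho_i\rho_{i+4}=1\}$.

Put $u_i=p_{i,i+1}/p_{i+4,i+5}$ and $v_i=p_{i-1,i+1}/p_{i+3,i+5}$. Then $u_{i+4}=u_i^{-1}$ and $v_{i+4}=v_i^{-1}$, and
$$\rho_i=-\frac{u_{i-1}u_i}{v_{i-1}v_iv_{i+1}},\qquad \mu_i:=\rho_{i-1}\rho_{i+2}=\frac{u_{i-1}u_{i+1}}{v_iv_{i+1}}=\frac{y_i}{y_{i+4}}.$$
Hence each fibre of $\rho$ satisfies the linear equations
$$(1-\rho_i/\mu_{i-1})\,y_{i-1}+(1-\rho_i/\mu_i)\,y_i=1-\rho_i.$$
The function $\rho_i/\mu_i=-u_i/(u_{i+1}v_{i-1})$ is nonconstant. So, on a general fibre, these equations express every $y_i$ as an affine-linear function of $y_0$. Since $\dim M_{0,8}=5$, the map $\rho$ is dominant and its generic fibre is open in a line of $\mathbb A^8$.

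After twisting, the generic fibre is still open in a line in affine space. The twist of $\mathbb T$ is a Weil restriction of a one-dimensional torus, and so is rational. ∎

### Proof of Theorem C

Put $d=[E_0:F]$. For $d=4$ or $8$, we have shown that $X_{E_0}$ is rational. So assume $[E:E_0]\ge3$. Following [HTZ, §3], consider the forgetful map
$$X_E\to R_{E_0/F}(X_{E/E_0}).$$
Its base is rational, because forms with an odd number of markings are rational ([FR, Theorem 1.2(a)], and [HTZ, §3] for finite fields).

The generic conic over $X_{E/E_0}$ has a divisor of odd degree, so we may identify it with $\mathbb P^1$. The generic fibre of the forgetful map is then birational to a base change of $\mathrm{PGL}_2\backslash R_{E_0/F}(\mathrm{PGL}_2)$. This quotient is rational in each case.

- For $d=1$ it is a point.
- For $d=2$ it is the twist of $\mathrm{PGL}_2\subset\mathbb P^3$ by inversion. Inversion is induced by a linear involution, the adjugate.
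- For $d=4$ or $8$, evaluation at $0,1,\infty$ makes it birational to $X_{E_0\times E_0\times E_0}$, which is rational by Lemma 6.1. ∎

### Proof of Corollary D

**1.** The first assertion is a case of Theorem C. Conversely, suppose $X_E$ is retract rational, and take $K_1,K_2$ as in Theorem B. They are Sylow subgroups of point stabilizers, so they are conjugate in $G$. Being normal in $S$, they are conjugate in $N_G(S)$, by Burnside's fusion lemma. But $N_G(S)/S$ has odd order and permutes $\{K_1,K_2\}$. Hence $K_1=K_2$.

The character $S\to S/K_1$ thus vanishes exactly on the elliptic elements, so it takes equal values on $G$-conjugate elements. By transfer it extends to $G$. The extension vanishes on a Sylow 2-subgroup of a point stabilizer, hence on that stabilizer. It therefore defines a quadratic subfield of $E$.

**2.** Only the trivial subgroup is elliptic. Apply Lemma 2.1 and Theorem A.

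**3.** If $S$ is cyclic, then every $\Omega$ is polygonal, by Lemma 2.1(b). Now suppose that $G$ is cyclic and $16\nmid n$. Write $E=L\times E'$, where $L$ is a field factor whose degree has the least 2-adic valuation. If $[L:F]\ge3$, apply Theorem C to $L$ and then Lemma 6.1. If $L=F$, use Kapranov's construction.

If $[L:F]=2$, then $E'$ is an $L$-algebra. Placing the two markings of $L$ at $0$ and $\infty$ shows that $X_E$ is birational to $R_{E'/F}(\mathbb G_m)/R^{(1)}_{L/F}(\mathbb G_m)$. This is a $\mathbb G_m$-torsor over $R_{E'/F}(\mathbb G_m)/R_{L/F}(\mathbb G_m)$, which is open in the Weil restriction of a projective space. So $X_E$ is rational.

**4.** If $S$ is not cyclic, it is the union of three subgroups $K_1,K_2,K_3$ of index 2. Let $\Omega$ be $\coprod G/K_i$ together with any further orbits of even size. Every element of $S$ is elliptic, but $S$ is not, so (H) fails.

The even orbit sizes have greatest common divisor 2: use $G/K_1$ and the quotients of $G$ by its odd Sylow subgroups. So every sufficiently large even $n$ occurs. The last assertion follows from Theorem A, because $\Omega$ is always polygonal when $S$ is cyclic. ∎
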